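\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\IP}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\BW}{\mathbf{W}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\title[The classification theorem for Helfrich surfaces]
{A short proof of the classification theorem for Helfrich surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Euler-Lagrange equation of the Willmore energy with added area and volume terms, for
surfaces immersed in $\R^3$. McCoy and Wheeler showed that, when the area has nonnegative weight, every
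properly immersed solution whose tracefree curvature is small in $L^2$ is a plane or a round sphere.
We give a short and self-contained proof which uses Simons' identity, Bochner's formula and the
Michael-Simon inequality once each. It applies to all complete immersions and gives the explicit threshold
$\int|A^o|^2d\mu\le1/400$.
\end{abstract}

\keywords{Helfrich surfaces, Willmore surfaces, gap theorem, fourth order elliptic equations}
\subjclass[2020]{53C42, 35J30, 58J05}

\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^3$ be a smooth immersion of a connected surface without boundary, with unit normal
$\nu$, area element $d\mu$, mean curvature $H$ and tracefree second fundamental form $A^o$.
For closed $\Sigma$ and real numbers $\lambda_1,\lambda_2$, the \emph{locally constrained Willmore
functional} is
\[
\SW_{\lambda_1,\lambda_2}(f)
 =\frac14\int_\Sigma H^2d\mu+\lambda_1\,\mu(\Sigma)+\lambda_2\operatorname{Vol}\Sigma,
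\]
where $\operatorname{Vol}\Sigma$ is the signed enclosed volume. This is Helfrich's energy for a lipid
bilayer \cite{H73} in the absence of spontaneous curvature. Its Euler-Lagrange equation is
\begin{equation}
\label{EQel}
\BW_{\lambda_1,\lambda_2}(f):=\Delta H+H|A^o|^2-2\lambda_1H-2\lambda_2=0,
\end{equation}
and this equation makes sense whether or not $\Sigma$ is closed. The sign of $\lambda_2$ is tied to the
choice of normal. As in \cite{MW13}, a round sphere always carries its inward normal, so that $H>0$ there.

For Willmore surfaces, where $\lambda_1=\lambda_2=0$, Kuwert and Sch\"atzle \cite[Theorem 2.7]{KS01}
proved that smallness of $A^o$ in $L^2$, together with a growth condition at infinity, leaves only planes
and spheres. McCoy and Wheeler \cite[Theorem 1]{MW13} removed the growth condition and treated all
$\lambda_1\ge0$ and $\lambda_2\in\R$. Our purpose is to give a short proof of their theorem, in the
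following form.

\begin{thm}
\label{Tmain}
Let $f:\Sigma\to\R^3$ be a smooth immersion which is proper or, more generally, complete, and assume that
\begin{equation}
\label{EQsmall}
\int_\Sigma|A^o|^2d\mu\le\frac1{400}.
\end{equation}
For $\lambda_1>0$ we have
\begin{align*}
(\lambda_2<0)&\qquad \BW_{\lambda_1,\lambda_2}(f)=0\iff
   f(\Sigma)\text{ is a round sphere of radius }-2\lambda_1/\lambda_2,\\
(\lambda_2=0)&\qquad \BW_{\lambda_1,\lambda_2}(f)=0\iff f(\Sigma)\text{ is a plane},\\
(\lambda_2>0)&\qquad f\text{ does not solve \eqref{EQel}},
\intertext{and for $\lambda_1=0$ we have}
(\lambda_2=0)&\qquad \BW_{\lambda_1,\lambda_2}(f)=0\iff f(\Sigma)\text{ is a plane or a round sphere},\\
(\lambda_2\ne0)&\qquad f\text{ does not solve \eqref{EQel}}.
\end{align*}
\end{thm}

Nothing is assumed about the topology of $\Sigma$, its area growth, the integrability of $H$, or the size
of the parameters.

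\begin{rmk}
The threshold in \cite{MW13} is an absolute constant $\varepsilon_1$ which is not evaluated there.
We check in Appendix A that the value produced by that proof is less than $1/600$, so
Theorem \ref{Tmain} contains the original statement. We have not tried to optimise \eqref{EQsmall}.
As noted in \cite{MW13}, the catenoid shows that no threshold above $8\pi$ is possible.
\end{rmk}

Following \cite{KS01}, the proof in \cite{MW13} controls the integral of
\[
|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^4|A^o|^2,
\]
where $A$ is the second fundamental form. This takes a chain of weighted estimates, for $\nabla^2H$,
for $H\nabla A^o$ and $H^2A^o$, for $\nabla^2A^o$ and for $\nabla A^o$, followed by a multiplicative
Sobolev inequality from \cite{KS01}. Wheeler \cite{W13} carried the same scheme over to a class of
operators on surfaces with boundary in any codimension. Bernard, Wheeler and Wheeler \cite{BWW17} extended
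the closed case of the theorem to small spontaneous curvature. For complete Willmore surfaces with
$A\in L^2$, Bernard, Laurain and Marque \cite{BLM20} obtained a gap theorem by another route, through
$\varepsilon$-regularity in conformal coordinates.

We keep the basic tools of \cite{KS01}. We also keep the idea, from \cite{MW13}, of testing \eqref{EQel}
with a localisation of $\Delta H$, which removes $\lambda_2$ and gives $\lambda_1$ a favourable sign.
The simplification comes from estimating different quantities, namely
\begin{equation}
\label{EQwu}
w=\big(|\nabla A^o|^2+|A|^2|A^o|^2\big)^{1/2}
\qquad\text{and}\qquad
u=|A^o||\nabla H|+|A||A^o|^2.
\end{equation}
The function $u$ controls the bad terms in both Simons' identity and Bochner's formula. In turn,
$|\nabla u|+|H|u$ is at most $|A^o||\nabla^2H|+6w^2$, which is just what the Sobolev inequality needs.
On a closed solution, writing $\varepsilon=\vn{A^o}_2$, these three facts give
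\[
\vn{w}_2^2\le\varepsilon\big(\vn{\nabla^2H}_2+2\vn{u}_2\big),\qquad
\vn{\nabla^2H}_2\le3\vn{u}_2,\qquad
2\vn{u}_2\le\varepsilon\vn{\nabla^2H}_2+6\vn{w}_2^2.
\]
Hence $2\vn{u}_2\le33\varepsilon\vn{u}_2$, and for small $\varepsilon$ everything vanishes. In the general
case a cutoff function adds one term to each inequality. No estimate for $\nabla^2A^o$, $H\nabla A^o$ or
$H^2A^o$ is required.

Section 2 records the classical formulae that we use. The three inequalities are proved in Section 3, and
Theorem \ref{Tmain} is deduced in Section 4. Appendix A contains a proof of the Sobolev inequality and the
comparison of thresholds.

\section{Preliminaries}

We give $\Sigma$ the induced metric $g$ and its Levi-Civita connection $\nabla$. We set
$A_{ij}=\IP{\partial^2_{ij}f}{\nu}$, $H=g^{ij}A_{ij}$ and $A^o=A-\frac12Hg$, and write $K$ for the Gauss
curvature. Since $|A|^2=|A^o|^2+\frac12H^2$ and $2K=\frac12H^2-|A^o|^2$,
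\begin{equation}
\label{EQalg}
|A^o|\le|A|,\qquad |H|\le\sqrt2\,|A|,\qquad 2K=|A|^2-2|A^o|^2\ge-|A^o|^2.
\end{equation}
The Codazzi equations give $\nabla H=2\Div A^o$. In an orthonormal frame put
$a_i=\nabla_iA^o_{11}=-\nabla_iA^o_{22}$ and $b_i=\nabla_iA^o_{12}$. Then
$\Div A^o=(a_1+b_2,\,b_1-a_2)$ has squared length at most $2|a|^2+2|b|^2=|\nabla A^o|^2$. Therefore
\begin{equation}
\label{EQcod}
|\nabla H|\le2|\nabla A^o|,\qquad
|\nabla A|^2=|\nabla A^o|^2+\tfrac12|\nabla H|^2\le3|\nabla A^o|^2.
\end{equation}
Simons' identity \cite{S68} reads $\Delta A=\nabla^2H+HA^2-|A|^2A$, and diagonalising $A$ shows that
$HA^2-|A|^2A=2KA^o$. Taking the inner product with $A^o$, we get
\begin{equation}
\label{EQsimons}
\tfrac12\Delta|A^o|^2=|\nabla A^o|^2+\IP{A^o}{\nabla^2H}+2K|A^o|^2.
\end{equation}
Bochner's formula for the function $H$ is
\begin{equation}
\label{EQbochner}
\tfrac12\Delta|\nabla H|^2=|\nabla^2H|^2+\IP{\nabla\Delta H}{\nabla H}+K|\nabla H|^2.
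\end{equation}
The norm of a smooth tensor field $T$ is locally Lipschitz, and $|\nabla|T||\le|\nabla T|$ almost
everywhere. In particular the function $u$ in \eqref{EQwu} is locally Lipschitz.

Our only other tool is the Michael-Simon inequality \cite{MS73}. The constant below comes from a short
argument, which is recalled in Appendix A.

\begin{lem}
\label{LMms}
On any smooth immersed surface, every compactly supported Lipschitz function $v\ge0$ satisfies
\[
\sqrt{2\pi}\,\vn{v}_2\le\int_\Sigma\big(|\nabla v|+|H|v\big)\,d\mu.
\]
\end{lem}

\section{Control of the tracefree curvature by the Euler-Lagrange equation}

In this section we bound $w$ locally in $L^2$. We fix a smooth immersion $f$ and use the following
notation.

\begin{defn}
Let $\gamma\ge0$ be a compactly supported Lipschitz function on $\Sigma$ with $|\nabla\gamma|\le c_\gamma$.
With $w$ and $u$ as in \eqref{EQwu}, put
\[
\varepsilon=\vn{A^o}_{2,[\gamma>0]},\qquad
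F=\vn{\gamma w}_2,\qquad
E=\vn{\gamma^2\nabla^2H}_2,\qquad
U=\vn{\gamma^2u}_2.
\]
All four numbers are finite, because $\gamma$ has compact support.
\end{defn}

\begin{lem}
\label{LM1}
For any immersion, $F^2\le\varepsilon\,(E+2U+2c_\gamma F)$.
\end{lem}

\begin{proof}
By \eqref{EQsimons} and \eqref{EQalg},
\[
w^2=\tfrac12\Delta|A^o|^2-\IP{A^o}{\nabla^2H}+2|A^o|^4.
\]
Multiply by $\gamma^2$ and integrate the first term on the right by parts. Since
$\frac12\big|\nabla|A^o|^2\big|\le|A^o|w$ and $|A^o|^3\le u$, we find
\[
F^2\le\int_\Sigma|A^o|\big(2c_\gamma\gamma w+\gamma^2|\nabla^2H|+2\gamma^2u\big)\,d\mu.
\]
The Cauchy-Schwarz inequality gives the claim.
\end{proof}

\begin{lem}
\label{LM2}
If $f$ solves \eqref{EQel} with $\lambda_1\ge0$, then $E\le3U+12c_\gamma F$.
\end{lem}

\begin{proof}
Consider the vector field $X=\frac12\nabla|\nabla H|^2+H|A^o|^2\nabla H$. Differentiating \eqref{EQel}
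gives $\nabla\Delta H+\nabla(H|A^o|^2)=2\lambda_1\nabla H$, so by \eqref{EQbochner}
\[
\Div X=|\nabla^2H|^2+H|A^o|^2\Delta H+(K+2\lambda_1)|\nabla H|^2.
\]
We have $|\Delta H|\le\sqrt2\,|\nabla^2H|$. By \eqref{EQalg} and \eqref{EQcod} we also have
$|H||A^o|^2\le\sqrt2\,u$, $K|\nabla H|^2\ge-\frac12u^2$ and $|\nabla H|\le2w$. Hence
\[
\Div X\ge|\nabla^2H|^2-2u|\nabla^2H|-\tfrac12u^2,
\qquad
|X|\le3w\big(|\nabla^2H|+u\big).
\]
Integrating against $\gamma^4$ and using the Cauchy-Schwarz inequality,
\[
E^2-2UE-\tfrac12U^2\le4c_\gamma\int_\Sigma\gamma^3|X|\,d\mu\le12c_\gamma F\,(E+U).
\]
The left side is at least $(E-3U)(E+U)$. Divide by $E+U$; if $E+U=0$ there is nothing to prove.
\end{proof}

\begin{lem}
\label{LM3}
For any immersion, $2U\le\varepsilon E+6F^2+6\varepsilon c_\gamma F$.
\end{lem}

\begin{proof}
Write $x=|\nabla A^o|$ and $y=|A||A^o|$, so that $w^2=x^2+y^2$. By \eqref{EQalg} and \eqref{EQcod},
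almost everywhere
\begin{align*}
u&\le|A^o|(2x+y)\le3|A^o|w,\\
|H|u&\le\sqrt2\,y\,(2x+y),\\
|\nabla u|&\le|A^o||\nabla^2H|+|\nabla A^o||\nabla H|+|\nabla A||A^o|^2+2|A||A^o||\nabla A^o|\\
&\le|A^o||\nabla^2H|+2x^2+(\sqrt3+2)\,xy.
\end{align*}
As $2x^2+7xy+2y^2\le6w^2$, it follows that $|\nabla u|+|H|u\le|A^o||\nabla^2H|+6w^2$.
Lemma \ref{LMms} with $v=\gamma^2u$ now gives
\[
2U\le\int_\Sigma\big(\gamma^2|A^o||\nabla^2H|+6\gamma^2w^2+6c_\gamma\gamma|A^o|w\big)\,d\mu
\le\varepsilon E+6F^2+6\varepsilon c_\gamma F.\qedhere
\]
\end{proof}

\begin{prop}
\label{Pest}
If $f$ solves \eqref{EQel} with $\lambda_1\ge0$, and $\varepsilon\le\frac1{20}$, then
$F\le89\,\varepsilon c_\gamma$.
\end{prop}

\begin{proof}
Lemmas \ref{LM1} and \ref{LM2} give
\begin{equation}
\label{EQF}
F^2\le\varepsilon\,(5U+14c_\gamma F).
\end{equation}
Inserting this and Lemma \ref{LM2} into Lemma \ref{LM3}, we obtain
$2U\le\varepsilon\,(33U+102c_\gamma F)$. Since $\varepsilon\le\frac1{20}$, this implies
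$7U\le102c_\gamma F$, and so $U\le15c_\gamma F$. Then \eqref{EQF} becomes
$F^2\le89\,\varepsilon c_\gamma F$.
\end{proof}

\section{Proof of the main result}

A proper immersion is complete, because each closed intrinsic ball lies in the preimage of a closed
Euclidean ball. So let $f$ be a complete solution of \eqref{EQel} with $\lambda_1\ge0$ which satisfies
\eqref{EQsmall}. Fix $p\in\Sigma$ and take
\[
\gamma=\max\{0,\,1-d_g(p,\cdot)/\rho\},\qquad c_\gamma=1/\rho.
\]
By completeness $\gamma$ has compact support, and Proposition \ref{Pest} gives
$\vn{\gamma w}_2\le5/\rho$. As $\rho\to\infty$ the function $\gamma$ increases to $1$, so $w\equiv0$.
Since $|A^o|^2\le w$, we conclude that $A^o\equiv0$.

By \eqref{EQcod}, $H$ is constant. If $H=0$ then $\nu$ is constant, and otherwise $f+2\nu/H$ is constant.
Thus $f$ maps into a plane or a round sphere. It is a local isometry from a complete surface, and so it
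maps onto that plane or sphere.

It remains to decide which planes and spheres solve \eqref{EQel}. On a plane
$\BW_{\lambda_1,\lambda_2}(f)=-2\lambda_2$, and on a sphere of radius $r$
\[
\BW_{\lambda_1,\lambda_2}(f)=-\frac{4\lambda_1}{r}-2\lambda_2.
\]
So planes are solutions exactly when $\lambda_2=0$, and spheres of radius $r$ are solutions exactly when
$2\lambda_1+r\lambda_2=0$. This gives all five statements of Theorem \ref{Tmain}, in both directions.
\qed

\begin{rmk}
The equation entered Section 3 only through the inequality
\[
\IP{\nabla(\Delta H+H|A^o|^2)}{\nabla H}\ge0.
\]
Hence a complete immersion satisfying \eqref{EQsmall} is also a plane or a round sphere if it solves
$\Delta H+H|A^o|^2=\Phi(H)$ for some nondecreasing $\Phi\in C^1(\R)$.
\end{rmk}

\appendix
\section{Selected proofs}

The first argument below is not new. It is usually attributed to L.~Simon (compare \cite{T98}), and we
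include it to justify the constant in Lemma \ref{LMms}. The second serves only to compare
Theorem \ref{Tmain} with \cite{MW13}, and plays no part in its proof.

\begin{proof}[Proof of Lemma \ref{LMms}]
Put $h=|\nabla v|+|H|v$. For a smooth map $Z:\Sigma\to\R^3$, the divergence theorem gives
\[
\int_\Sigma v\Div_\Sigma Z\,d\mu=-\int_\Sigma\IP{\nabla v+vH\nu}{Z}d\mu\le\int_\Sigma h|Z|\,d\mu,
\]
where $\Div_\Sigma$ is the tangential divergence. For $r>0$ let
$s(p,q)=(|f(q)-f(p)|^2+r^2)^{1/2}$. Fix $p$, and put $z=f-f(p)$ and $s=s(p,\cdot)$. Then
$\Div_\Sigma(z/s^k)=2s^{-k}-k|z^\top|^2s^{-k-2}$, which is at least $1/s$ for $k=1$ and at least
$2r^2/s^4$ for $k=2$. These two choices of $Z$ yield
\[
\int_\Sigma\frac{v}{s}\,d\mu\le\int_\Sigma h\,d\mu,
\qquad
\int_\Sigma\frac{2r^2v}{s^4}\,d\mu\le\int_\Sigma\frac{h}{s}\,d\mu.
\]
Multiply the second inequality by $v(p)$ and integrate in $p$. As $s$ is symmetric in $p$ and $q$,
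Fubini's theorem and the first inequality give
\[
\int_\Sigma v(p)\bigg(\int_\Sigma\frac{2r^2v(q)}{s(p,q)^4}\,d\mu(q)\bigg)d\mu(p)
\le\bigg(\int_\Sigma h\,d\mu\bigg)^2.
\]
Since $\int_{\R^2}2(1+|\xi|^2)^{-2}d\xi=2\pi$, rescaling a neighbourhood of $p$ by $1/r$ shows that the
inner integral has lower limit at least $2\pi v(p)$ as $r\to0$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof that $\varepsilon_1<1/600$]
The threshold in \cite{MW13} is $\varepsilon_1=1/(2c_1c_2)$. We use the numbering of the arXiv version.

The constant $c_1$ is the coefficient of $\int_\Sigma|A^o|^6\gamma^4d\mu$ in Corollary 5 there.
In Lemma 3 of that paper the coefficient of this integral exceeds $(4\delta)^{-3}$. The lemma is applied
with $\delta<1/112$, and the later steps only increase the coefficient. Hence $c_1>28^3$.

The constant $c_2$ is the one in the local inequality
\begin{multline*}
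\int_\Sigma\big(|\nabla A^o|^2|A^o|^2+|A^o|^6\big)\gamma^4d\mu\\
\le c_2\,\varepsilon^2\int_\Sigma\big(|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^4|A^o|^2\big)\gamma^4d\mu
+c\,c_\gamma^4\varepsilon^4,
\end{multline*}
where again $\varepsilon=\vn{A^o}_{2,[\gamma>0]}$. We test it on the catenoid
$(\cosh t\cos\theta,\cosh t\sin\theta,t)$. With $\tau=\tanh t$ and $\sigma=1-\tau^2$ we have $A=A^o$,
$d\mu=\sigma^{-2}d\tau\,d\theta$ and
\[
|A|^2=2\sigma^2,\qquad
|\nabla A|^2=16\tau^2\sigma^3,\qquad
|\nabla^2A|^2=8\sigma^4\big((7\tau^2-1)^2+\sigma^2\big).
\]
So $\int|A|^2d\mu=8\pi$, and the integrals of $|A|^6$, $|A|^2|\nabla A|^2$ and $|\nabla^2A|^2$ are in the
ratio $4:2:11$. Letting $\gamma\to1$ with $c_\gamma\to0$ gives $6\le17\cdot8\pi c_2$. Therefore
\[
\varepsilon_1<\frac{34\pi}{3\cdot28^3}<\frac1{600}.\qedhere
\]
\end{proof}

\end{document}
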